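\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{eig}[thm]{Properties}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\ab}{{\rm ab}}

\begin{document}
\title[Small fundamental groups]{On small fundamental groups of smooth projective varieties in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If the \'etale fundamental group of a smooth projective variety in characteristic $p>0$ has finite rank, it is virtually nilpotent. In general, its representations over local fields of characteristic $p$ satisfy the Lubotzky alternative.
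\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety over an algebraically closed field $k$, and let $\pi$ be its \'etale fundamental group at a point $x\in X(k)$. By a \emph{cover} we mean a connected finite \'etale cover.

If $k=\mathbb C$, then $\pi$ is the profinite completion of a finitely generated discrete group $\Gamma$. Studying $\Gamma$ through its algebraic quotients, one finds that $\pi$ is rarely small.
\begin{itemize}
\item[(A)] If $\pi$ has \emph{finite rank}, that is, if its closed subgroups need a bounded number of topological generators, then $\pi$ is virtually nilpotent. Indeed it is virtually solvable by the work of Lubotzky, Mann and Segal (\cite{LM}, \cite{LuS}), and one concludes by Delzant's theorem \cite{Dz}, which extends \cite{AN}.
\item[(B)] If $\pi$ has a linear representation whose image is not virtually solvable, then an open subgroup of $\pi$ has infinitely many finite simple quotients of Lie type. This is a form of the \emph{Lubotzky alternative}, a consequence of the strong approximation theorems of Weisfeiler, Nori and Pink (see \cite{LuS}).
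\end{itemize}

If $k$ has characteristic $p>0$, the role of the proalgebraic completion of $\Gamma$ is played by the Tannaka group of stratified bundles. Esnault and Hogadi \cite{EH} enlarged this group so as to account for Nori's fundamental group-scheme. Esnault and Mehta \cite{EM} proved the analog of Malcev's theorem: stratified bundles are trivial if $\pi=1$. Relative versions are in \cite{SZ} and \cite{Lan}.

But $\Gamma$ itself has no analog: $\pi$ need not be the profinite completion of any finitely generated group \cite{ESS}. It is topologically finitely generated, which is not enough for (A) or (B). The group $SL_3(\Z_p)$ violates both, and $SL_3(\F_p[[t]])$ violates (B).

We prove (A) in characteristic $p$, as well as (B) for local fields of characteristic $p$. From now on ${\rm char}(k)=p>0$. Subgroups of profinite groups are closed and representations are continuous.

\begin{thm}\label{thmA}
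The following conditions are equivalent.
\begin{itemize}
\item[1)] There is an integer $r$ such that $\dim H^1(Y,\Z/\ell)\le r$ for all covers $Y\to X$ and all primes $\ell$, including $p$.
\item[2)] $\pi$ has finite rank.
\item[3)] $\pi$ has an open nilpotent subgroup.
\end{itemize}
\end{thm}

\begin{thm}\label{thmB}\
\begin{itemize}
\item[1)] Let $\rho:\pi\to GL_n(\F_q((t)))$, with $q$ a power of $p$, have an image which is not virtually solvable. Then some open subgroup of $\pi$ maps onto infinitely many non-isomorphic finite simple groups of Lie type in characteristic $p$.
\item[2)] Let $\Lambda$ be a complete noetherian local ring with finite residue field of characteristic $p$, and let $\rho:\pi\to GL_n(\Lambda)$ have infinite image. Then some cover of $X$ has a non-zero Albanese variety, or some open subgroup of $\pi$ maps onto infinitely many non-isomorphic finite simple groups of Lie type.
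\end{itemize}
\end{thm}

Here $\rho$ is an arbitrary representation of the geometric fundamental group. It is not assumed to extend to an arithmetic one.

\begin{cor}\label{corC}
If $\pi$ is infinite, it has no faithful representation over a non-archimedean local field of characteristic $0$ or $p$.
\end{cor}

In the proofs, Frobenius replaces $\Gamma$ in two ways. First, a Frobenius element is an automorphism of $\pi$. Its weights, read modulo all primes at once, show that if $\pi$ has finite rank, then an open subgroup is pronilpotent, with bounded class at almost all primes (Section~3). Companions transfer nilpotency to the remaining primes.

Second, Frobenius acts on vector bundles. A representation over $\F_q[[t]]$ defines a family of bundles, on whose parameter space this action becomes a correspondence. Hrushovski's theorem then provides periodic members of the family, and these are new covers of $X$ (Section~4).

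Several of these ideas have earlier sources. The use of Hrushovski's theorem to produce covers is due to \cite{EM}. The link between $\F_q[[t]]$-representations and families of bundles appears, for arithmetic fundamental groups of curves, in \cite{Las} and \cite{Ya}. Weights were used to restrict $\ell$-adic completions of $\pi$, one prime at a time, in \cite{Pr}. The passage from finiteness of a set of representations to companions follows the pattern of \cite{EG}.

The comparison with the complex case remains incomplete. We do not prove (B) for coefficients of residue characteristic $\ell\ne p$, and for $p$-adic coefficients we obtain only the weaker statement 2). Nor do we treat solvable groups of infinite rank.

\section{Frobenius, specialization and companions}

The group $\pi$ is topologically finitely generated and invariant under extension of the algebraically closed ground field \cite[X, 2.9 and 1.8]{SGA1}. Let $A$ be the Albanese variety of $X$ and $T(A)=\varprojlim_m A[m](k)$. The natural map
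\begin{equation}\label{alb}
\pi^{\ab}\to T(A)
\end{equation}
is surjective with finite kernel \cite[Lemma~5]{KL}. So $\pi^{\ab}$ is finite if and only if $A=0$.

\begin{lem}\label{frob}
There are an automorphism $\Phi$ of $\pi$, an integer $q>1$ and a monic polynomial $P\in\Z[T]$, all of whose complex roots have absolute value $q^{1/2}$, such that $P(\Phi)$ kills $T(A)$. The group $\pi^{\ab}/(\Phi^m-1)$ is finite for all $m\ge1$.
\end{lem}

\begin{proof}
Choose a finitely generated field $K_0\subset k$ over which $X$, $x$ and the Albanese map are defined. Its absolute Galois group acts on $\pi$, and \eqref{alb} is equivariant. Extend $A$ to an abelian scheme of constant $p$-rank over a normal $\F_p$-variety $S$ with function field $K_0$. The Galois action on $T(A)$, including its $p$-part, then factors through $\pi_1(S)$.

Let $\Phi$ be induced by a lift of the Frobenius element at a closed point $s\in S$. It acts on $T(A)\cong T(A_{\bar s})$ as the Frobenius endomorphism of $A_s$, and we take for $P$ its characteristic polynomial. The non-zero resultant of $P$ and $T^m-1$ kills $T(A)/(\Phi^m-1)$, which proves the last assertion.
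\end{proof}

If $(X,x)$ is defined over a finite field, we can of course take its Frobenius for $\Phi$.

\begin{lem}\label{spec}
Let $\ell$ be a prime, possibly $p$. There are a smooth geometrically connected projective variety $X_0$ over a finite field, with a rational point, and a surjection $\pi\to\pi_1(X_0\otimes\bar\F_p)$ which is an isomorphism on maximal pro-$\ell$ quotients.
\end{lem}

\begin{proof}
Spread $(X,x)$ out to a smooth projective morphism $f:\mathcal X\to S$ with geometrically connected fibers and a section, where $S$ is an integral $\F_p$-variety. As $f$ is proper, the sheaves $R^if_*\Z/\ell$ are constructible, also for $\ell=p$ \cite[XIV, 1.1]{SGA4}. Shrink $S$ so that they are locally constant. Let $X_0$ be the fiber at a closed point $s$, and let $W$ be the base change of $\mathcal X$ to the strict henselization at $s$.

The specialization map $\pi\to\pi_1(W)=\pi_1(X_0\otimes\bar\F_p)$ is surjective \cite[X, 2.4]{SGA1}, and $H^i(W,\Z/\ell)\cong H^i(X,\Z/\ell)$. Let $G\to G_s$ be the induced map of maximal pro-$\ell$ quotients. It is bijective on $H^1(-,\Z/\ell)$. It is injective on $H^2(-,\Z/\ell)$, because both maps
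\[
H^2(G_s,\Z/\ell)\to H^2(\pi_1(W),\Z/\ell)\to H^2(W,\Z/\ell)
\]
are injective. Such a map of pro-$\ell$ groups is an isomorphism \cite[1.6.15]{NSW}.
\end{proof}

We use the existence of companions in the following form. For $\ell\ne p$ it is due to Lafforgue, Deligne and Drinfeld (see \cite{Dr}). For $\ell=p$, a representation is a unit-root convergent $F$-isocrystal \cite{Cr}, which is overconvergent as $X_0$ is proper. The result is then due to Abe--Esnault \cite{AE} and Kedlaya \cite{Ke}, building on Abe's theorem for curves.

\begin{thm}\label{comp}
Let $X_0$ be smooth, projective and geometrically connected over a finite field. Let $\ell$ be any prime, let $\ell'\neq p$ be a prime, and let $\iota:\bar\Q_\ell\cong\bar\Q_{\ell'}$. For every irreducible $\bar\Q_\ell$-representation $V$ of $\pi_1(X_0)$ with determinant of finite order, there is a semisimple $\bar\Q_{\ell'}$-representation $V'$ whose characteristic polynomials of Frobenius, at all closed points, are the images under $\iota$ of those of $V$.
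\end{thm}

\begin{prop}\label{transfer}
Let $X=X_0\otimes\bar\F_p$ with $X_0$ as in Theorem~\ref{comp}, and let $n\geq1$. Assume that for some prime $\ell'\ne p$, every $\bar\Q_{\ell'}$-representation of $\pi$ of dimension at most $n$ has virtually solvable image. Then for every prime $\ell$, and every irreducible $\bar\Q_\ell$-representation $V$ of $\pi_1(X_0)$ of dimension at most $n$, the image of $\pi$ in $GL(V)$ is finite.
\end{prop}

\begin{proof}
By Lemma~\ref{frob}, $\det V$ has finite order on $\pi$. Twisting by a character of $\pi_1(X_0)/\pi=\hat\Z$, we may assume that $\det V$ has finite order. Let $V'$ be as in Theorem~\ref{comp}. The Zariski closure of the image of $\pi$ in $GL(V')$ has a semisimple identity component \cite[1.3.9]{De}. By assumption this component is solvable, so the image is finite.

Choose an open normal subgroup $\Pi\subset\pi_1(X_0)$ such that $\Pi\cap\pi$ acts trivially on $V'$, and write $\Pi/(\Pi\cap\pi)=d\hat\Z$. Let $\iota(\alpha_i)$ be the eigenvalues of the generator $d$ on $V'$. A Frobenius element of $\Pi$ of degree $de$ has the eigenvalues $\alpha_i^e$ on $V$. In particular the $\alpha_i$ are units, so they define characters of $d\hat\Z$. By Chebotarev's theorem, the semisimple representation $V|_\Pi$ is the sum of these characters. Hence $\Pi\cap\pi$ acts trivially on $V$.
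\end{proof}

\section{Fundamental groups of finite rank}

In this section we prove Theorem~\ref{thmA}. A finitely generated nilpotent profinite group is an iterated extension of procyclic groups, so 3) implies 2). It is clear that 2) implies 1).

We assume 1) from now on. The cohomology of a closed subgroup is the direct limit of the cohomology of the open subgroups containing it. Thus
\begin{equation}\label{rank}
\dim H^1(H,\Z/\ell)\le r\quad\text{for all closed $H\subset\pi$ and all primes $\ell$.}
\end{equation}
We are free to replace $X$ by a cover. The first step is standard group theory (compare \cite{LM}).

\begin{lem}\label{step1}
$\pi$ has an open subgroup with pronilpotent commutator subgroup.
\end{lem}

\begin{proof}
By \eqref{rank}, the Frattini subgroup of a $2$-Sylow subgroup $Q$ is open in $Q$. So it contains $G\cap Q$ for some open normal subgroup $G\subset\pi$. By Tate's theorem \cite[IV, 4.7]{Hu}, applied to finite quotients, $G$ has a normal $2$-complement. By the Feit--Thompson theorem, $G$ is prosolvable.

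By a theorem of Malcev \cite[3.6]{We}, there is an integer $m$ such that every solvable linear group of degree at most $r$ over an algebraically closed field has a triangularizable subgroup of index at most $m$. Let $G_1$ be the intersection of the finitely many open subgroups of $G$ of index at most $m$.

A chief factor of a finite quotient of $G$ is an irreducible $\F_\ell[G]$-module of dimension at most $r$, for some $\ell$. The normal subgroup $[G_1,G_1]$ acts on it unipotently, hence trivially. A subgroup of a finite group which centralizes all chief factors is nilpotent. So $[G_1,G_1]$ is pronilpotent.
\end{proof}

\begin{prop}\label{step2}
$\pi$ has an open pronilpotent subgroup.
\end{prop}

\begin{proof}
We may assume that $N=[\pi,\pi]$ is pronilpotent, so that it is the product of its Sylow subgroups $N_\ell$. The Frattini quotient $W_\ell$ of $N_\ell$ is a representation of $\pi^{\ab}$ over $\F_\ell$, of dimension at most $r$. Let $\Sigma_\ell$ be the set of characters $\pi^{\ab}\to\bar\F_\ell^\times$ which occur as constituents of $W_\ell\otimes\bar\F_\ell$.

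The automorphism $\Phi$ of Lemma~\ref{frob} preserves $N_\ell$, so it permutes $\Sigma_\ell$. Since $|\Sigma_\ell|\le r$, the characters in $\Sigma_\ell$ factor through
\[
\pi^{\ab}/(\Phi^{r!}-1).
\]
This group is finite and does not depend on $\ell$. Let $U\supset N$ be the kernel of the projection of $\pi$ onto it.

For every $\ell$, the group $U$ acts on $W_\ell$ through an $\ell$-group. The automorphisms of $N_\ell$ which are trivial on $W_\ell$ form a pro-$\ell$ group, so $U$ acts on $N_\ell$ through a pro-$\ell$ group. Thus in each finite quotient of $U$, the image of $N$ lies in the hypercenter. As $U/N$ is abelian, $U$ is pronilpotent.
\end{proof}

We may now assume that $\pi=\prod_\ell\pi_\ell$ is the product of its Sylow subgroups.

\begin{prop}\label{step3}
For all but finitely many $\ell$, the group $\pi_\ell$ is nilpotent of class at most $2r$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{frob} to the present $X$. Let $P_i\in\Z[T]$ be the characteristic polynomial of $T^{\otimes i}$ on $(\Z[T]/P)^{\otimes i}$. Its roots have absolute value $q^{i/2}$, so $P_i$ and $P_j$ have a non-zero resultant for $i\ne j$. Let $\ell$ divide neither the order of the kernel of \eqref{alb}, nor any of these resultants with $r+1\le i<j\le2r+1$.

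Let $(\gamma_i)$ be the lower central series of $\pi_\ell$. As $P(\Phi)$ kills $\pi_\ell^{\ab}$, the operator $P_i(\Phi)$ kills $(\pi_\ell^{\ab})^{\otimes i}$ and its quotient $\gamma_i/\gamma_{i+1}$. The group $\gamma_{r+1}/\gamma_{2r+2}$ is abelian, and $\Phi$ makes it a $\Z_\ell[T]$-module. The polynomials $P_{r+1},\dots,P_{2r+1}$ are pairwise comaximal in $\Z_\ell[T]$, so
\[
\gamma_{r+1}/\gamma_{2r+2}\cong\bigoplus_{i=r+1}^{2r+1}\gamma_i/\gamma_{i+1}.
\]
By \eqref{rank}, one of these $r+1$ summands vanishes. In a pro-$\ell$ group, $\gamma_i=\gamma_{i+1}$ implies $\gamma_i=1$. Hence $\gamma_{2r+1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{step3}, it remains to show that each single $\pi_\ell$ is virtually nilpotent. Choose $\ell'\ne p$ with $\pi_{\ell'}$ nilpotent. The image of a $\bar\Q_{\ell'}$-representation of $\pi$ is virtually pro-$\ell'$. So it contains the image of $\pi_{\ell'}$ with finite index, and is virtually solvable. This property passes to quotients of $\pi$. Thus Proposition~\ref{transfer} applies, for all $n$, to the variety $X_0$ which Lemma~\ref{spec} attaches to $\ell$.

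The group $\pi_1(X_0)$ acts by conjugation on the maximal pro-$\ell$ quotient of its geometric fundamental group, which is $\pi_\ell$. Being of finite rank, $\pi_\ell$ has a characteristic open uniform subgroup $H$, and ${\rm Aut}(H)$ is a closed subgroup of some $GL_n(\Z_\ell)$ \cite[Chapter~4]{DDMS}. We obtain a representation $\pi_1(X_0)\to GL_n(\Z_\ell)$.

By Proposition~\ref{transfer}, applied to its irreducible constituents, an open subgroup of $H$ acts unipotently. The kernel of the action of $H$ is its center. Hence $H$ is virtually nilpotent.
\end{proof}

\section{Representations in residue characteristic $p$}

We now prove Theorem~\ref{thmB}. For a set $\Sigma$ of primes, consider the following property of $\pi$.
\begin{itemize}
\item[$({\rm F}_\Sigma)$] Each open subgroup has, up to isomorphism, only finitely many finite simple quotients of Lie type with characteristic in $\Sigma$.
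\end{itemize}
It passes to open subgroups and to quotients.

\begin{lem}\label{lp}
Assume $({\rm F}_\Sigma)$ and let $n\ge1$. There is an open subgroup $U\subset\pi$ whose image under every representation $\pi\to GL_n(\bar\F_\ell)$, $\ell\in\Sigma$, is triangularizable.
\end{lem}

\begin{proof}
By Larsen--Pink \cite[Theorem~0.2]{LP}, the finite image has normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ with the following properties. The index of $\Gamma_1$ is bounded in terms of $n$, the group $\Gamma_1/\Gamma_2$ is a product of simple groups of Lie type in characteristic $\ell$, the group $\Gamma_2/\Gamma_3$ is abelian, and $\Gamma_3$ is an $\ell$-group. In particular $\Gamma_2$ is triangularizable.

As $\pi$ is finitely generated, there are finitely many possibilities for the preimage of $\Gamma_1$. By $({\rm F}_\Sigma)$ and finite generation, the same holds for the preimage of $\Gamma_2$. We take for $U$ the intersection of the latter subgroups.
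\end{proof}

We need the following theorem of Hrushovski \cite[Corollary~1.2]{Hr}, for which Varshavsky \cite{Va} gave a geometric proof.

\begin{thm}\label{hr}
Let $T$ be a geometrically irreducible variety over $\F_q$, and let $C\subset (T\times T)\otimes\bar\F_q$ be an irreducible subvariety dominating both factors. Then the points of $C$ of the form $(z,z^{q^m})$, $m\ge1$, are dense in $C$.
\end{thm}

\begin{construction}\label{const}
Let $k=\bar\F_p$, let $X=X_0\otimes_{\F_q}k$, and let $\rho:\pi\to GL_n(\F_q[[t]])$. Put $R=k[[t]]$ and $K=k((t))$. Let $\tau$ be the automorphism $\sum a_it^i\mapsto\sum a_i^qt^i$ of $R$ and of $K$. Let $F$ be the $q$-power Frobenius of $X_0$, and let $\sigma=F\times\tau$ act on $X_R=X_0\times\Spec R$.

Denoting by $\tilde X$ the universal cover, we define locally free $\sO_X[t]/t^m$-modules
\[
E_m=\big(\sO_{\tilde X}\otimes_{\F_q}(\F_q[t]/t^m)^n\big)^{\pi}.
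\]
The $q$-th power map on $\sO_{\tilde X}$ gives compatible isomorphisms $\sigma^*E_m\cong E_m$. By Grothendieck's existence theorem, we obtain a vector bundle $\sE$ on $X_R$ with
\begin{equation}\label{phi}
\sigma^*\sE\cong\sE.
\end{equation}
Its determinant is numerically trivial, being torsion on the special fiber. If $Y$ is the cover attached to an open subgroup $U$, then ${\rm End}(E_m|_Y)=M_n(k[t]/t^m)^U$. Passing to the limit and inverting $t$, we get
\begin{equation}\label{end}
{\rm End}(\sE|_{Y_K})=M_n(K)^U.
\end{equation}
\end{construction}

\begin{prop}\label{line}
In Construction~\ref{const}, assume $({\rm F}_{\{p\}})$. Let $Y$ be the cover attached to the subgroup $U$ of Lemma~\ref{lp}. Then there is a non-zero map from a numerically trivial line bundle on $Y_{\bar K}$ to $\sE|_{Y_{\bar K}}$.
\end{prop}

\begin{proof}
The bundle $\sE_K$ descends to a bundle on $X_0\times T$, where $T=\Spec B$ for a finitely generated $\F_q$-algebra $B\subset K$. We denote its fibers by $\sE_z$. Enlarge $B$ so that it contains the algebraic closure $\F_{q'}$ of $\F_q$ in its fraction field. Replacing $q$ by $q'$ and $\sigma$ by the corresponding power, we may assume that $T$ is geometrically irreducible over $\F_q$.

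By \eqref{phi} one has $(F\times1)^*\sE_K\cong(1\times\tau^{-1})^*\sE_K$. This isomorphism is defined over a finitely generated algebra $B'\subset K$ containing $B$ and $\tau^{-1}(B)$. The inclusion and $\tau^{-1}$ define two dominant maps $a,b:\Spec B'\to T$ such that
\[
F^*\sE_{a(w)}\cong\sE_{b(w)}\qquad\text{for all }w\in(\Spec B')(k).
\]
The image under $(a,b)$ of an irreducible component of $\Spec(B'\otimes k)$ contains an irreducible subvariety dominating both factors. By Theorem~\ref{hr}, there is a dense set of $z\in T(k)$ with $F^*\sE_z\cong\sE_{z^{q^m}}$ for some $m$.

Fix such a point $z$, say $z\in T(\F_{q^N})$. By Galois conjugation, $F^*\sE_{z^{q^j}}\cong\sE_{z^{q^{j+m}}}$ for all $j$, so $F^{N*}\sE_z\cong\sE_z$. As $\sE_z$ is defined over $\F_{q^N}$, it is thus isomorphic to its pull-back under a power of the absolute Frobenius of $X$. By Lange--Stuhler \cite{LS}, it is the bundle attached to a representation $\pi\to GL_n(\F_{q^N})$. By the choice of $U$, the bundle $\sE_z|_Y$ contains a torsion line bundle.

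The locus in ${\rm Pic}^\tau(Y)\times T_k$ where ${\rm Hom}(L,\sE_z|_Y)\ne0$ is closed. Here ${\rm Pic}^\tau(Y)$ is the scheme of numerically trivial line bundles, which is proper. So the projection of this locus to $T_k$ is closed. We have shown that it is dense, hence it is all of $T_k$. In particular it contains the $\bar K$-point given by $B\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, 1)]
We assume $({\rm F}_{\{p\}})$ and show that the image of $\rho$ is virtually solvable. After passing to a cover, the image is a pro-$p$ group with connected Zariski closure. By Lemma~\ref{spec} we may assume $X=X_0\otimes\bar\F_p$. After a finite extension of the coefficient field, the constituents of $\rho$ are absolutely irreducible, and by connectedness they remain so on every open subgroup. It suffices to show that such a constituent has dimension $1$. So we replace $\rho$ by it, choose a stable lattice, enlarge $q$, and apply Construction~\ref{const}.

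Let $U$ and $Y$ be as in Proposition~\ref{line}. Let $\sS\subset\sE|_{Y_{\bar K}}$ be the sum of the images of all maps from numerically trivial line bundles. It is non-zero. It is invariant under ${\rm Aut}(\bar K/K)$, so it is defined over $k((t^{1/p^e}))$ for some $e$. Replacing $t$ by $t^{1/p^e}$, we may assume that it is defined over $K$. Extend $\tau$ to $\bar K$. Since $\sigma^*$ preserves numerical triviality, \eqref{phi} maps $\sigma^*\sS$ into $\sS$.

Let $M$ be the function field of $\tilde X$. The local ring of $Y_R$ at the generic point of the special fiber has completion $k(Y)[[t]]$. By construction, $\sE$ becomes $M[[t]]^n$ over $M[[t]]$. Here $U$ acts diagonally, and $\sigma$ raises all coefficients to the $q$-th power.

The generic fiber of $\sS$ therefore spans a non-zero subspace of $M((t))^n$ which is stable under $U$ and $\sigma$. Its reduced echelon basis, being unique, is fixed by $\sigma$. So the subspace comes from a $U$-stable subspace of $\F_q((t))^n$. As $\rho|_U$ is irreducible, $\sS$ has rank $n$.

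Hence there is a generic isomorphism $L_1\oplus\dots\oplus L_n\to\sE|_{Y_{\bar K}}$ with numerically trivial line bundles $L_i$. Its determinant is a non-zero map between numerically trivial line bundles, so it is an isomorphism. Thus $\dim{\rm End}(\sE|_{Y_{\bar K}})\ge n$. By \eqref{end} and Schur's lemma this dimension is $1$, so $n=1$.
\end{proof}

To pass to mixed characteristic we use Chenevier's determinants.

\begin{eig}\label{det}
Let $G$ be a finitely generated pro-$p$ group and $m\ge1$.
\begin{itemize}
\item[1)] The trivial $m$-dimensional determinant of $G$ over $\F_p$ has a universal deformation ring $D_m$, which is complete, local and noetherian. A determinant is determined by the characteristic polynomials of the elements of $G$ \cite[Sections~1 and~3]{Ch}.
\item[2)] Let $\sO$ be the ring of integers of a local field $E$. A local homomorphism $D_m\to\sO$ is induced by a continuous semisimple representation of $G$ over a finite extension of $E$. Indeed, the universal Cayley--Hamilton quotient of $D_m[[G]]$ is a finite $D_m$-module, to which $G$ maps continuously \cite[Proposition~3.6]{WE}. A determinant on its base change to $\bar E$ comes from a semisimple representation \cite[Theorem~2.12]{Ch}.
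\end{itemize}
\end{eig}

\begin{proof}[Proof of Theorem~\ref{thmB}, 2)]
We assume that neither conclusion holds, and show that $\rho$ has finite image. So $\pi$ satisfies $({\rm F}_\Sigma)$ for the set of all primes, and by \eqref{alb} its open subgroups have finite abelianization. Both properties pass to open subgroups and quotients. The second one implies that virtually solvable quotients of $\pi$ are finite.

After passing to a cover, $\rho$ is trivial modulo the maximal ideal of $\Lambda$. It then factors through the maximal pro-$p$ quotient $G$ of $\pi$. We replace $\Lambda$ by the preimage of $\F_p$ in it, and by Lemma~\ref{spec} we may assume $X=X_0\otimes\bar\F_p$.

\smallskip\noindent
\underline{Step 1}: \emph{each $D_m$ is finite over $\Z_p$.}
Otherwise $D_m/p$ has a quotient which is a one-dimensional domain. Its normalization is some $\F_q[[t]]$. By Properties~\ref{det}, the resulting determinant comes from a representation of $G$ over a local field of characteristic $p$. By part 1) its image is virtually solvable, hence a finite $p$-group, hence unipotent. So the determinant is trivial and $D_m\to\F_q[[t]]$ factors through $\F_p$. This is a contradiction.

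\smallskip\noindent
\underline{Step 2}: \emph{every irreducible $\bar\Q_p$-representation $V$ of $G$ has finite image.}
Put $m=\dim V$. As $G$ is pro-$p$, all its $m$-dimensional $\bar\Q_p$-representations define points of $D_m$. By Step~1, only finitely many of them are irreducible, up to isomorphism. So a power of Frobenius fixes the class of $V$.

Choose an intertwining matrix of determinant $1$ over a finite extension $E$ of $\Q_p$. It normalizes the order in $M_m(E)$ spanned by the image of $G$, so its powers are bounded. Therefore, after extending the field of definition of $X_0$, the representation $V$ extends to $\pi_1(X_0)=\pi\rtimes\hat\Z$.

It remains to check the hypothesis of Proposition~\ref{transfer}. Let $U$ be given by Lemma~\ref{lp} in dimension $m$. The subgroup $U'=[U,U]$ is open, and it acts unipotently in all representations of $\pi$ of dimension at most $m$ over finite fields. Choose a prime $\ell'\ne p$ not dividing the order of $U'^{\ab}$. In a $\bar\Q_{\ell'}$-representation of $\pi$ of dimension at most $m$, the image of $U'$ is a pro-$\ell'$ group with trivial abelianization, so it is trivial. Thus Proposition~\ref{transfer} applies, and $V$ has finite image.

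\smallskip\noindent
\underline{Step 3}: \emph{conclusion.}
Let $\mathfrak p$ be a minimal prime of $\Lambda$. By Step~1, the image of the map $D_n\to\Lambda/\mathfrak p$ defined by $\rho$ is $\F_p$ or an order in a $p$-adic field. In both cases, an open subgroup of $G$ has characteristic polynomials $(T-1)^n$ modulo $\mathfrak p$. In the second case this follows from Properties~\ref{det} and Step~2.

By Kolchin's theorem, the image of $G$ in $GL_n(\Lambda/\mathfrak p)$ is virtually nilpotent. There are finitely many $\mathfrak p$, and the kernel of $GL_n(\Lambda)\to GL_n(\Lambda_{\rm red})$ is nilpotent. So the image of $\rho$ is virtually solvable, hence finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Suppose $\pi\subset GL_n(E)$, where $E$ has residue characteristic $\ell$. Then $\pi$ is virtually pro-$\ell$. By \eqref{alb}, all covers of $X$ have a trivial Albanese variety. Moreover each open subgroup of $\pi$ has only finitely many non-abelian simple quotients.

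If $E$ has characteristic $p$, then $\pi$ is finite by Theorem~\ref{thmB}. If $E$ has characteristic $0$, then $\pi$ has finite rank \cite[Chapter~5]{DDMS}, so it is virtually nilpotent by Theorem~\ref{thmA}. As its open subgroups have finite abelianization, it is finite.
\end{proof}

\end{document}
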